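\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{corollaryD}{Corollary D}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\bar{\mathbb F}_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Kl}{\mathcal K\ell}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
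\newcommand{\FT}{\mathsf F}
\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sw}{Swan}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\title[Monodromy on every ray]{Geometric Monodromy on Every Ray of a Linearly Constrained Kloosterman Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(\cW_n\) be the lisse sheaf of rank \(r(n)=2^n-\binom n{\lfloor n/2\rfloor}\) on \(\Gm^n\) attached to the linearly constrained Kloosterman sums. Ebadi determined its monodromy on the whole torus and, in odd characteristic, on the geometric generic ray. We treat each individual ray \(x\mapsto(xa_1,\dots,xa_n)\), for all \(n\ge2\) and all \(p\). For distinct \(a_i\) and odd \(p\), the group is \(\Sp_{r(n)}\) if the set of the \(a_i\) is stable under negation, and contains \(\SL_{r(n)}\) otherwise. For distinct \(a_i\) and \(p=2\) it is always the full group \(\SO_{r(n)}\) or \(\Sp_{r(n)}\). For arbitrary \(a_i\) its identity component is an explicit product of classical groups. This identifies the rays which carry all of the monodromy, and gives one-parameter Sato--Tate laws that are uniform in the ray and in \(p\). The proof combines local Fourier transforms, a criterion for classical Lie algebras and Dwork's \(p\)-adic estimates.
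\end{abstract}
\maketitle

\section{Introduction}

\subsection{The family and the results}
Fix primes \(p\ne\ell\), a nontrivial additive character \(\psi\) of \(\F_p\), and \(\lambda\in\F_p^\times\). Write \(\psi_q=\psi\circ\Tr_{\F_q/\F_p}\) and
\[
\Sigma_n(h)=\sum_{\substack{u\in(\F_q^\times)^n\\ \sum h_iu_i=-\lambda}}\psi_q\Bigl(\sum_iu_i^{-1}\Bigr),\qquad
\nu_{n,j}=\binom nj-\binom n{j-1}.
\]
Ebadi \cite{E1} constructs a lisse sheaf \(\cW_n\) on \(\Gm^n\), of weight \(n+1\) and rank \(r(n)=2^n-\binom n{\lfloor n/2\rfloor}\), with
\begin{equation}\label{eq:trace}
\Tr(\mathrm{Frob}_h\mid\cW_n)=(-1)^{n-1}q\,\Sigma_n(h)-\sum_{1\le j\le n/2}\nu_{n,j}q^j .
\end{equation}
By \cite[Theorem C]{E1}, completed in \cite{E2}, its geometric monodromy group for \(n\ge2\) is \(\{g:\det(g)^p=1\}\) when \(p\) is odd. When \(p=2\) it is \(\SO_{r(n)}\) for odd \(n\) and \(\Sp_{r(n)}\) for even \(n\).

We replace the \(n\) parameters by one. For \(a\in(\Fb^\times)^n\) let \(\Delta_a:\Gm\to\Gm^n\) be the ray \(x\mapsto xa\), and let \(G_a\) be the geometric monodromy group of \(\Delta_a^*\cW_n\).

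\begin{theoremA}
Let \(n\ge2\), and let \(a_1,\dots,a_n\) be distinct.
\begin{enumerate}
\item If \(p\) is odd, then
\[
G_a=\begin{cases}
\{g\in\GL_{r(n)}:\det(g)^p=1\},&\text{if }\sum a_i\ne0,\\
\SL_{r(n)},&\text{if }\sum a_i=0\text{ and }\{a_i\}\ne\{-a_i\},\\
\Sp_{r(n)},&\text{if }\{a_i\}=\{-a_i\}.
\end{cases}
\]
\item If \(p=2\), then \(G_a=\SO_{r(n)}\) for odd \(n\), and \(G_a=\Sp_{r(n)}\) for even \(n\).
\end{enumerate}
\end{theoremA}

To allow repeated coordinates, let \(\bk=(k_b)_{b\in\Fb^\times}\) be a nonzero, finitely supported family of nonnegative integers. Put \(k=\sum k_b\) and \((-\bk)_b=k_{-b}\). Let \(\Kl_b\) be the pull-back of the rank-two Kloosterman sheaf by \(t\mapsto bt\), and put \(\cK_\bk=\bigotimes_b\Sym^{k_b}\Kl_b\). Let \(\cV_\bk\) be the pull-back by \(x\mapsto\lambda/x\) of the Fourier transform of the middle extension of \(\cK_\bk\), and let \(V_\bk\) be its generic fibre. If \(b\) occurs \(m_b\) times among the \(a_i\), then
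\begin{equation}\label{eq:dec}
\Delta_a^*\cW_n\cong\bigoplus_\bk\cV_\bk\bigl(\tfrac{k-n}2\bigr)^{\oplus\nu(\bk)},\qquad \nu(\bk)=\prod_b\nu_{m_b,(m_b-k_b)/2}.
\end{equation}
The sum runs over the \(\bk\ne0\) with \(k_b\le m_b\) and \(k_b\equiv m_b\pmod2\).

\begin{theoremB}
Let \(p\) be any prime.
\begin{enumerate}
\item Let \(G_\bk^0\) be the identity component of the geometric monodromy group of \(\cV_\bk\). For odd \(p\) it is \(\Sp(V_\bk)\) if \(\bk=-\bk\), and \(\SL(V_\bk)\) otherwise. For \(p=2\) it is \(\SO(V_\bk)\) if \(k\) is odd, and \(\Sp(V_\bk)\) if \(k\) is even.
\item For every \(a\in(\Fb^\times)^n\) one has \(G_a^0=\prod G^0_\bk\), with one factor for each class \(\{\bk,-\bk\}\) represented in \eqref{eq:dec}. The summands \(\cV_\bk\) and \(\cV_{-\bk}\) are geometrically dual.
\end{enumerate}
\end{theoremB}

\begin{corollaryC}
Let \(n\ge3\). Then \(G_a=G_{\mathrm{geom}}(\cW_n)\) if and only if the \(a_i\) are distinct and, when \(p\) is odd, \(\sum a_i\ne0\).
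\end{corollaryC}

\begin{corollaryD}
Let \(n\ge2\), and let \(a\in(\F_q^\times)^n\) have distinct coordinates. Then \(\Delta_a^*\cW_n(\frac{n+1}2)\), formed with the positive square root of \(q\), has arithmetic monodromy group \(G_a\). Its Frobenius classes \(\theta_x\) satisfy
\[
\Bigl|\sum_{x\in\F_q^\times}\Tr\Xi(\theta_x)\Bigr|\le\dim(\Xi)\sqrt q
\]
for every nontrivial irreducible representation \(\Xi\) of \(G_a\).
\end{corollaryD}

For example, as \(p\to\infty\) the numbers \(p^{-(n-1)/2}\Sigma_n(x,2x,\dots,nx)\), \(x\in\F_p^\times\), become distributed like the trace of a Haar-random element of \(\mathrm U(r(n))\).

\subsection{Strategy}
The fourth moment in \cite{E1} is computable because the \(h_i\) vary independently, which fails on a ray. We use the local monodromy at \(x=\infty\) instead.

\emph{Group theory.} For odd \(p\) the wild inertia characters are indexed by the numbers \((\sum\pm\sqrt{a_i})^2\). These may satisfy many additive relations, so Gabber's torus trick does not suffice. Section~\ref{sec:lie} gives a criterion that ignores such relations. It asks for one further element, acting nontrivially only on the tame part.

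\emph{The further element.} Tame inertia provides it unless \(\cK_\bk\) is totally wild at infinity. In that case Section~\ref{sec:dwork} constructs it on the crystalline companion, from the Hodge grading modulo \(p\).

\emph{Characteristic two.} Here the highest ramification group acts through a very restricted set of characters, typically the cubes of a finite field. Section~\ref{sec:two} shows that only a standard representation can have these characters.

\subsection{Foundational inputs}
The following results are quoted without proof. We write \(I\supset P\) for the inertia and wild inertia groups at infinity, and \(I^{(\sigma)}\) for the upper ramification groups.
\begin{enumerate}[label=(F\arabic*)]
\item From \cite{E1} we use \eqref{eq:trace} and two facts about rays. First, \(\Delta_a^*\cW_n\) is the pull-back by \(x\mapsto\lambda/x\) of the Fourier transform of the middle extension of \(\bigotimes\Kl_{a_i}\). Second, a Frobenius element at \(x=0\) has powers of \(q\) as eigenvalues, with product \(q^{(n+1)r(n)/2}\). The monodromy on \(\Gm^n\) is used only in Corollary~C.
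\item We use Deligne's theory of weights \cite{De} and the stationary phase principle \cite{La}, \cite[Ch.~7]{ESDE}. The local transform \(\FT=F^{(\infty,0)}\) is an equivalence from representations of \(I\) with slopes \(<1\) to all representations. It carries slope \(\sigma\) and dimension \(r\) to slope \(\sigma/(1-\sigma)\) and dimension \((1-\sigma)r\). It preserves tame characters up to inversion, and commutes with duality if \(p=2\).
\item The sheaf \(\Kl_b\) has monodromy \(\SL_2\) and a single unipotent block at \(0\) \cite{GKM}. For odd \(p\), its restriction to \(I\) is \([2]_*(\cL_\psi(2\sqrt b\,z)\otimes\chi_2)\), where \(z^2=t\) and \(\chi_j\) denotes a tame character of order \(j\). For \(c\ne0\), the transform of \([2]_*(\cL_\psi(2cz)\otimes\chi_2^j)\) is \(\cL_\psi(-c^2x)\otimes\chi_2^{j-1}\), where \(1/x\) is the dual variable \cite{Fu}, \cite[Theorem B]{E3}. For \(p=2\), the groups \(I\supset P\) act on \(\Kl_b\) through \(\SL_2(\F_3)\supset Q_8\), and \(\Sym^2\Kl_b\) has slopes \(1/3\) \cite[\S4.3]{Yun}.
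\item A totally wild representation of \(I\) with Swan conductor \(1\) is isomorphic to none of its nontrivial dilates \cite[4.1.6]{GKM}. Its dimension determines it up to dilation and tame twist \cite[8.6.3]{ESDE}. For rational \(\sigma>0\), the characters of the abelian group \(I^{(\sigma)}/I^{(\sigma+)}\) embed equivariantly in an \(\Fb\)-line. On this line \(I\) acts by a character whose order is the prime-to-\(p\) part of the denominator of \(\sigma\) \cite[\S1]{Sa}.
\item We use Dwork's trace formula in the form of \cite{AS}. Pure overconvergent \(F\)-isocrystals on a smooth curve are geometrically semisimple. If such an isocrystal has the same Frobenius polynomials as a compatible system of lisse sheaves, then the identity components of their geometric monodromy groups, together with their tautological representations, become isomorphic over \(\mathbb C\) \cite{DA}.
\item Let \(\g\subset\fsl(V)\) be semisimple and irreducible. If \(\g\) contains a nilpotent element with one Jordan block, it is \(\fsl(V)\), \(\fsp(V)\), \(\fso(V)\), \(\fsl_2\), or \(G_2\) in dimension \(7\) \cite[11.6]{GKM}. If it contains a nilpotent element of rank one, it is \(\fsl(V)\) or \(\fsp(V)\) \cite[1.5]{ESDE}. If \(\dim V\le5\), then \(\g=\fsl(V)\) or \(V\) is self-dual.
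\end{enumerate}

\subsection{Relation to other work}
The closest result is \cite[Theorem 15.6]{E3}, which deduces large monodromy on the geometric generic ray, in odd characteristic, from the theorem on the torus. That does not determine the group on a given ray over \(\Fb\). The same preprint computes the wild monodromy at infinity and the determinant on rays, and constructs the alternating form on symmetric rays. Its Proposition 15.1 obtains the first two cases of Theorem~A(i) under the hypothesis \(G_a^0=\SL_{r(n)}\). The upper bounds in Theorem~A are therefore due to Ebadi. Our contribution is that they are always attained, together with Theorem~B.

Lemma~\ref{lem:blocks} is in the spirit of Gabber's torus trick \cite[Ch.~1]{ESDE} and of the coordinatisation of root-graded Lie algebras \cite{BM}. Section~\ref{sec:dwork} is guided by Mazur's principle that Frobenius determines the Hodge filtration modulo \(p\) \cite{Ma}, and by the Hodge theory of Kloosterman moments \cite{FSY}. Formula \eqref{eq:swan} is a local form of Katz's invariance of the index of rigidity \cite[Ch.~3]{RLS}. The quartic trace identity in Section~\ref{sec:cubes} goes back to Okubo \cite{Ok}.

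\subsection{Conventions}
After rescaling \(x\) we take \(\lambda=1\). Isomorphisms of sheaves are geometric unless Frobenius is mentioned, and we identify \(\bar{\mathbb Q}_\ell\) with \(\mathbb C\). We put \(\cL(\eps)=\cL_\psi(\eps x)\) for \(\eps\in\Fb\). A subalgebra of \(\fsl(V)\) is \emph{classical} if it is \(\fsl(V)\), \(\fsp(V)\) or \(\fso(V)\).

\section{The sheaves on a ray}

\subsection{First properties}
Let \(s\) be the size of the support of \(\bk\). The \emph{type} of \(\bk\) is the list of its nonzero entries. A \emph{weight} is a family \(w=(w_b)\) with \(w_b\in\{-k_b,-k_b+2,\dots,k_b\}\). There are \(R=\prod(k_b+1)\) weights. Let \(J\) be the number of those with \(\sum w_b\in\{0,1\}\); it is the largest coefficient of \(\prod_b(1+T+\dots+T^{k_b})\). We have
\begin{equation}\label{eq:RJ}
R>3J\quad(k\ge5),\qquad R\ge2J+2\quad(k\ge3).
\end{equation}
Indeed, \(J/R\) does not increase when an entry is appended to the type. So \(J/R\le\frac14\) if some \(k_b\ge3\). Otherwise, for \(k\ge5\), the type contains \((2,2,2)\), \((2,2,1)\), \((2,1,1,1)\) or \((1,1,1,1,1)\). For these,
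\begin{equation}\label{eq:ratios}
J/R=\tfrac7{27},\ \tfrac5{18},\ \tfrac7{24},\ \tfrac5{16}
\end{equation}
respectively. For \(k=3,4\) the pairs \((R,J)\) are \((4,1)\), \((6,2)\), \((8,3)\), \((5,1)\), \((8,2)\), \((9,3)\), \((12,4)\), \((16,6)\).

Write \(V=V_\bk\), and let \(\rho\) be the representation of \(I\) on \(\cK_\bk\).

\begin{proposition}\label{prop:basic}
The \(\cV_\bk\) are pure, lisse on \(\Gm\), irreducible and pairwise non-isomorphic. The rank of \(\cV_\bk\) is \(d=R-J\), its dual is \(\cV_{-\bk}\), and \eqref{eq:dec} holds. The monodromy at \(0\) is unipotent, with a unique largest Jordan block, of size \(k\). At infinity all slopes are \(\le1\), and
\[
V/V^I\cong\FT(\rho),\qquad\dim V^I=\Sw(\rho)-J .
\]
\end{proposition}

\begin{proof}
By (F3), \(\Sym^2\Kl_b\) has Swan conductor \(1\). These sheaves are thus pairwise non-isomorphic by (F4), and Goursat's lemma shows that \(s\) distinct \(\Kl_b\) have joint monodromy \(\SL_2^s\). Hence the \(\cK_\bk\) are irreducible, self-dual and pairwise non-isomorphic. Their slopes at infinity are \(\le\frac12\). At \(0\) the sheaf \(\cK_\bk\) has \(J\) unipotent blocks, of which exactly one has the maximal size \(k+1\).

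Now apply (F2); the local transform at \(0\) of a middle extension shortens each block by one. The decomposition \eqref{eq:dec} follows from (F1) and the Clebsch--Gordan rule.
\end{proof}

\begin{lemma}\label{lem:comp}
Let \(G\) be the geometric monodromy group of a finite direct sum of sheaves \(\cV_\bk\), and let \(\g\) be its Lie algebra.
\begin{enumerate}
\item \(\g\) is semisimple, and each irreducible representation of \(G/G^0\) is some \(\cL(\eps)\). So \(P\) surjects onto \(G/G^0\), and \(G\) is connected if \(I^{(1)}\) acts trivially.
\item For irreducible representations \(U,U'\) of \(G\), the dimension of \(\Hom_\g(U,U')\) is the number of \(\eps\) with \(U'\cong U\otimes\cL(\eps)\).
\item \(P\) centralises no nonzero ideal of \(\g\).
\end{enumerate}
\end{lemma}

\begin{proof}
The group \(G\) is reductive, so \(G/[G^0,G^0]\) has no nontrivial unipotent element. An irreducible representation of this quotient is therefore lisse on \(\mathbb A^1\), with slopes \(\le1\). Its Fourier transform has generic rank zero, so it is some \(\cL(\eps)\). This gives (i). Decomposing \(\Hom_\g(U,U')\) under \(G/G^0\) gives (ii).

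An ideal centralised by \(P\) is \(G\)-stable by (i), and defines a tame sheaf on \(\Gm\). Such a sheaf has abelian monodromy, so the ideal is zero.
\end{proof}

\subsection{Exponents in odd characteristic}\label{sec:exp}
Let \(p\) be odd. Fix square roots, and put
\[
c(w)=\sum_bw_b\sqrt b,\qquad N(c)=\#\{w:c(w)=c\}.
\]
By (F3), each pair \(\pm w\ne0\) contributes \([2]_*(\cL_\psi(2c(w)z)\otimes\chi_2^k)\) to \(\rho\). As in \cite[Theorem A]{E3}, it follows that \(\FT(\rho)\) is the sum of
\begin{equation}\label{eq:infty}
\begin{array}{ll}
\cL(-c(w)^2)\otimes\chi_2^{k-1}&\text{for each pair }\pm w\text{ with }c(w)\ne0,\\[2pt]
\chi_4^k\oplus\chi_4^{k+2}&\text{for each pair }\pm w\ne0\text{ with }c(w)=0,\\[2pt]
\chi_2^{k/2}&\text{if }0\text{ is a weight}.
\end{array}
\end{equation}
Thus \(P\) acts on \(V\) by characters \(\cL(\eps)\); we call these \(\eps\) the \emph{exponents}. Let \(\delta\) be the semisimple part of a generator of a complement of \(P\) in \(I\), acting on \(V\). There are three cases.
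\begin{enumerate}[label=(\alph*)]
\item \emph{\(k\ge4\) is even.} Then \(\delta^2=1\), and \(P\) acts trivially on \(V^+=\ker(\delta-1)\). The other eigenspace has dimension at most \((R+1)/2\), so \(V^+\ne0\) by \eqref{eq:RJ}.
\item \emph{\(k\) is odd and \(N(0)>0\).} Then \(\delta^4=1\), and \(P\) acts trivially on \(V^+=\ker(\delta^2+1)\ne0\).
\item \emph{\(k\) is odd and \(N(0)=0\).} Then \(\delta=1\). The exponent \(0\) has multiplicity \(R/2-J\), and \(-c^2\ne0\) has multiplicity \(N(c)\).
\end{enumerate}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item \(N(c)\le R/(s+1)\) for all \(c\).
\item Let \(k\ge4\) and \(s\ge2\). There are at least three distinct nonzero exponents, unless \(p=5\) and the support is \(\{b,-b\}\). In that case \(N(0)>0\).
\item In case \textup{(c)} with \(k\ge5\), one has \(N(c)<R/2-J\) for all \(c\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Identify the weights with the integer points of the box \(\prod[0,k_b]\), with the \(\ell^1\)-distance. Since \(2\sqrt b\ne0\) and \(\sqrt b\pm\sqrt{b'}\ne0\), distinct points of a fibre of \(c\) are at distance \(\ge3\). The unit balls around them are disjoint, and each has at least \(s+1\) points.

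(ii) The image \(C\) of \(c\) is a sum of \(k\) sets \(\{\pm\sqrt b\}\). As \(C=-C\), it suffices that \(\#C\ge6\). Two of these sets with different \(b\) have a sum \(X\) with four elements.

If the two roots can be chosen \(\F_p\)-independent, then \(X\) meets at least two \(\F_p\)-lines of any given direction, each in at most two points. Adding a third set gives \(\#C\ge6\). Otherwise all the roots lie on one \(\F_p\)-line, and \(p\ge5\). The Cauchy--Davenport theorem then gives \(\#C\ge\min(p,6)\), which proves (ii).

(iii) For \(s\ge5\) use (i) and \eqref{eq:RJ}. For \(s=4\) use (i) and the bound \(J/R\le\frac7{24}\) from \eqref{eq:ratios}.

Let \(s=3\), with some \(k_b\ge3\). Then \(R/2-J\ge R/4\). If \(N(c)=R/4\), the unit balls cover the box and are centred at corners. They cannot cover a point with two interior coordinates, so the type is \((k_1,1,1)\). But then an end face has four points, of which at most three are covered.

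For type \((2,2,1)\) we must exclude a fibre with four points. Their six distances have sum at most \(20\), and at least two of the distances are even, hence \(\ge4\). So equality holds, and the fibre contains opposite corners of a \(3\times3\) layer. This gives \(\sqrt b=\pm\sqrt{b'}\), which is false.

For type \((k_1,k_2)\) with \(k_1>k_2\ge1\) we have \(R/2-J=(k_2+1)(k_1-1)/2\). If the roots are \(\F_p\)-independent, then \(N(0)=0\) forces \(k_2<p\). Hence \(N(c)\le k_1/3+1\), which suffices. If they are dependent, it forces \(k<p\). Hence \(N(c)\le k_2+1\), which suffices except for type \((3,2)\). There \(N(c)=3\) would give three integers in \([0,3]\) whose two consecutive differences have absolute value \(\ge2\) and agree modulo \(p\ge7\). This is impossible.

Finally, if \(s=1\), then \(k<p\) and \(N(c)\le1<(k-1)/2\).
\end{proof}

\subsection{Twists}

\begin{proposition}\label{prop:twist}
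If \(k\ge3\) and \(\cV_{\bk'}\cong\cV_\bk\otimes\cL(\eps)\), then \(\eps=0\) and \(\bk'=\bk\).
\end{proposition}

\begin{proof}[Proof for odd \(p\)]
The monodromy at \(0\) gives \(k'=k\), and it suffices to show that \(\eps=0\). The twist leaves \(\delta\) unchanged and translates the exponents by \(\eps\). In cases (a) and (b), \(0\) is the only exponent of \(V^+\). In case (c) with \(k\ge5\), it is the unique exponent of largest multiplicity, by Lemma~\ref{lem:count}(iii). So only \(k=3\) remains.

Let \((a_1,a_2,a_3)\) have multiplicities \(\bk\), with elementary symmetric functions \(s_1,s_2\). For large \(q\) put \(T(x)=q^{-1}\Tr(\mathrm{Frob}_x\mid\cV_\bk)\). The other summands of \eqref{eq:dec} have traces divisible by \(q^2\). So \eqref{eq:trace} gives
\[
T(x)\equiv-2+\sum_v\psi_q\Bigl(-x\sum_ia_i/v_i\Bigr)\pmod q,
\]
where \(v\) runs over the \(q^2-3q+3\) points of \((\F_q^\times)^3\) with \(\sum v_i=1\).

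Choose a uniformiser \(\pi\) of \(\mathbb Z_p[\zeta_p]\) with \(\psi(t)\equiv1+\pi t+\pi^2t^2/2\pmod{\pi^3}\). For \(i,j\ge0\) with \(0<i+j<q-1\), one has \(\sum_vv_1^{-i}v_2^{-j}=\binom{i+j}i\) in \(\F_q\). This is immediate if \(ij=0\), and otherwise the sum is the coefficient of \(X^i\) in \((1-X)^{q-1-j}\). Expanding \(\Tr=\Tr_{\F_q/\F_p}\) as a sum of \(p\)-th powers, we obtain
\[
T(x)\equiv\psi_q(-s_1x)\bigl(1+\pi^2\Tr(s_2x^2)\bigr)\pmod{\pi^3}.
\]

By irreducibility, the function \(T'\) attached to \(\bk'\) is a constant multiple of \(\psi_q(\eps x)T(x)\). Hence \(\eps=s_1-s_1'\) and \(s_2=s_2'\). So \(\cV_\bk\otimes\cL(s_1)\) and \(\cV_{\bk'}\otimes\cL(s_1')\) have the same exponents. For the first sheaf these are \(s_1\) and the \(s_1-c(w)^2\), one for each pair \(\pm w\). The rank, \(3\), \(4\) or \(5\), determines the type.

For \(a=(b,b,b)\) the sum of these exponents is \(-b\). For distinct \(a_i\) it is \(s_1\). For \(a=(b,b',b')\) it is \(b\), and the sum of their squares is \(b^2+16s_2+4bb'\). In each case \(s_1\) is determined, so \(\eps=0\).
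\end{proof}

The proof for \(p=2\) follows Lemma~\ref{lem:slope}. Let \(G\) now be the geometric monodromy group of \(\cV_\bk\), with Lie algebra \(\g\). If \(k=1\), then \(d=1\). If \(k=2\), then \(d=2\), and the monodromy at \(0\) gives \(\g=\fsl_2\).

For \(k\ge3\), Lemma~\ref{lem:comp}(ii) and Proposition~\ref{prop:twist} show that \(V\) is irreducible under \(\g\), and self-dual under \(\g\) exactly when \(\bk=-\bk\). An invariant form has sign \((-1)^{k-1}\), because the Jordan block of size \(k\) occurs once. So Theorem~B(i) reduces to the assertion that \(\g\) is classical for \(k\ge3\).

\section{A criterion for classical Lie algebras}\label{sec:lie}

In this section \(\g\subset\fsl(V)\) is any irreducible semisimple Lie algebra over an algebraically closed field of characteristic zero.

\begin{lemma}\label{lem:blocks}
Let \(V=\bigoplus V_i\) have at least three nonzero summands, and put \(H_{ij}=\Hom(V_j,V_i)\). Suppose that \(\g\) is the sum of its block-diagonal part and of the spaces \(\g_{ij}=\g\cap(H_{ij}\oplus H_{ji})\), \(i\ne j\). If no nonzero ideal of \(\g\) is block-diagonal, then \(\g\) is classical.
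\end{lemma}

\begin{proof}
The \(\g_{ij}\) generate an ideal whose orthogonal complement is block-diagonal, so they generate \(\g\). Let \(A_{ij}\) be the projection of \(\g_{ij}\) to \(H_{ij}\). By Burnside's theorem the \(A_{ij}\) generate the associative algebra \(\End V\). Taking brackets gives \(A_{il}A_{lj}\subset A_{ij}\) for distinct \(i,l,j\).

Fix distinct \(i,l,j\). Then \(H_{ij}=H_{il}H_{lj}\) is spanned by products of the \(A\)'s along walks from \(j\) to \(i\) through \(l\). The middle one of three consecutive distinct vertices may be deleted from a walk. If the walk has length \(>2\), this can be done while keeping a visit to \(l\): delete a neighbour of \(l\) if \(l\) occurs once, and make any permitted deletion otherwise. We reach the walk \(j,l,i\). Hence \(A_{ij}=H_{ij}\).

Suppose that \(0\ne Y\in\g\cap H_{ij}\). Two brackets show that \(\g\) contains \(H_{li}Y\) and \(H_{li}YH_{ji}\), and the latter spans \(H_{li}\). Repeating this gives all off-diagonal blocks, so \(\g=\fsl(V)\).

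Otherwise \(\g_{ij}=\{X-X^\dagger:X\in H_{ij}\}\) for linear bijections \(\dagger:H_{ij}\to H_{ji}\) with \(\dagger^2=1\). Taking brackets gives \((XY)^\dagger=Y^\dagger X^\dagger\) when three distinct indices are involved. For \(Z=\sum XY\in H_{ii}\), with \(X\in H_{il}\) and \(Y\in H_{li}\), put \(Z^\dagger=\sum Y^\dagger X^\dagger\). Then \((ZU)^\dagger=U^\dagger Z^\dagger\) for \(U\in H_{ij}\) and \(j\ne i,l\). The same holds for \(j=l\), by factoring \(U\) through a third block.

So \(Z^\dagger\) is well defined, and \(\dagger\) is an anti-involution of \(\End V\). It is therefore the adjoint for a symmetric or alternating form. The algebra \(\g\) is generated by the off-diagonal blocks of the Lie algebra of that form, so it is an ideal there. Being irreducible on \(V\), it is the whole algebra.
\end{proof}

\begin{lemma}\label{lem:cross}
Let \(\Gamma\subset\GL(V)\) be a finite group which normalises \(\g\) and centralises no nonzero ideal. Let \(V'\) be the \(\Gamma\)-stable complement of \(V^\Gamma\). Then \(\g\) is classical in each of the following cases.
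\begin{enumerate}
\item There is a \(\Gamma\)-stable decomposition \(V=V^+\oplus V^-\), with \(0\ne V^+\subset V^\Gamma\), whose involution normalises \(\g\); and \(g+g^{-1}\) is non-scalar on \(V^-\) for some \(g\in\Gamma\).
\item Some \(h\ne1\) of finite order normalises \(\g\), commutes with \(\Gamma\) and is trivial on \(V'\); and \(g+g^{-1}\) is non-scalar on \(V'\) for some \(g\in\Gamma\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(\mathfrak p\subset\g\) be the part exchanging \(V^+\) and \(V^-\). The complement of the ideal \(\mathfrak p+[\mathfrak p,\mathfrak p]\) is normalised by \(\Gamma\) and preserves \(V^+\). It acts faithfully on \(V^+\), since \(V\) is isotypic under every ideal. So it is centralised by \(\Gamma\), hence zero. Thus \(\mathfrak p\) generates \(\g\).

Let \(V_t\) be the eigenspaces of \(g+g^{-1}\) on \(V^-\). The operator \(\Ad g+\Ad g^{-1}\) acts as \(t\) on \(\Hom(V^+,V_t)\oplus\Hom(V_t,V^+)\). So every sign change on the summands \(V^+,V_t\) preserves \(\mathfrak p\), and hence \(\g\). Lemma~\ref{lem:blocks} applies.

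(ii) Suppose that \(h\) does not centralise \(\g^\Gamma\). Then some nonzero element \(X-hXh^{-1}\) of \(\g^\Gamma\) kills \(V'\). The centraliser of \(\Gamma\) in the connected group of \(\g\) is reductive. So the kernel of its action on \(V'\) is reductive of positive dimension, and contains an involution. Apply (i), with \(V^+\) its \((-1)\)-eigenspace.

If \(h\) centralises \(\g^\Gamma\), put \(V^+=(h-1)V\) and \(V^-=V^h\). The algebra \(\g^h\) preserves both. An element of \((\Ad h-1)\g\) has zero average under \(h\) and under \(\Gamma\), so both of its diagonal blocks vanish. Again (i) applies.
\end{proof}

For abelian \(\Gamma\), the condition on \(g+g^{-1}\) holds as soon as two characters occur which are neither equal nor inverse.

\section{An element from the crystalline companion}\label{sec:dwork}

\begin{proposition}\label{prop:wild}
Let \(p\) and \(k\ge5\) be odd, with \(s\ge2\) and \(N(0)=0\). Then \(\g\) is classical.
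\end{proposition}

The proof occupies this section.

\subsection{Dwork's construction}
Choose \(a\in(\F_q^\times)^k\) with multiplicities \(\bk\), where \(\F_q\) contains the \(\sqrt{a_i}\). Identify the \(a_i\) with their Teichm\"uller lifts, and normalise \(\ord p=1\). Let \(E\) be the Artin--Hasse exponential. Let \(\gamma\) be the zero of \(\sum_jT^{p^j}/p^j\) with \(\ord\gamma=1/(p-1)\) and \(E(\gamma)=\psi(1)\). The sums \(\gamma_j=\sum_{l\le j}\gamma^{p^l}/p^l\) have valuation \(p^{j+1}/(p-1)-j-1\). Put
\[
y=\gamma x,\qquad v_i=xt/u_i,\qquad H=\sum_{j\ge0}\gamma_j\Bigl(t^{p^j}+\sum_i\bigl(u_i^{p^j}+(a_iv_i)^{p^j}\bigr)\Bigr).
\]
Let \(H^0\) be the term \(j=0\). For \(z\in\{x,t,u_1,\dots,u_k\}\) put \(D_z=z\partial_z+z\partial_z(H)\), and define \(D_z^0\) in the same way from \(H^0\).

Let \(\eta\) be algebraic over \(\mathbb Q_p\), with \(0<\ord\eta\le1\). Let \(\mathcal O\) be the ring of integers of \(\mathbb Q_q(\gamma,\eta)\), with maximal ideal \(\mathfrak m\). Let \(B_\eta\) be the ring of power series over \(\mathcal O\) in \(\gamma\eta x\), \(\gamma\eta t\), \(\gamma\eta u_i\), \(\gamma\eta v_i\). In these rescaled variables, \(B_\eta/\mathfrak m\) is the complete intersection \(\F_q[[x,t,u,v]]/(u_iv_i-xt)\).

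The operators \(\eta D_{u_i}\) and \(\eta D_t\) reduce to multiplication by series with leading forms \(u_i-a_iv_i\) and \(t+\sum a_iv_i\). The quotient by these forms and \(x\) is \(\F_q[u]/(u_i^2)\), so they form a regular sequence with \(x\). By completeness, the Koszul complex of the operators resolves a free \(\mathcal O[[\eta y]]\)-module \(L_\eta\). A basis is given by the \(\eta^{\#S}\xi_S\), where
\[
\xi_S=\prod_{i\in S}\gamma u_i,\qquad S\subset\{1,\dots,k\}.
\]
The operator \(D_x\) induces a connection \(\cH\) with basis \((\xi_S)\), independent of \(\eta\).

We define operators on this basis. Put \(\mu\xi_S=(\#S)\xi_S\); \emph{degree} will refer to \(\mu\). Let \(f_i\) add \(i\) to \(S\), and let \(e_i\) remove it, each giving zero when this is impossible. Put \(f=\sum f_i\) and \(e=\sum a_ie_i\).

\emph{Frobenius.} Let \(\varphi\) be the Frobenius lift which sends \(x\) to \(x^p\) and fixes \(\gamma\). Dwork's operator multiplies by \(E(\gamma t)\prod E(\gamma u_i)E(\gamma a_iv_i)\), keeps the monomials whose exponents in \(t,u\) are divisible by \(p\), and divides those exponents by \(p\). It induces a horizontal map \(\alpha:\cH\to\varphi^*\cH\). It carries \(\xi_S\) to an integral series in \(y\), \(\gamma^pt\), \(\gamma^pu_i\), \(\gamma^px^pt/u_i\). Reducing this series with \(\eta=\gamma^{p-1}\), for the parameters \((x^p,a^p)\), gives
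\begin{equation}\label{eq:hodge}
\alpha\in p^\mu\,\mathrm{Mat}\bigl(\mathbb Z_q[\gamma][[y]]\bigr).
\end{equation}

\emph{The algebraic frame.} The construction of \(L_\eta\) works equally for the \(D^0_z\). If \(\ord\eta<\frac16\), the coefficients of \(H-H^0\) in \(B_\eta\) have valuation \(p^j(1-\ord\eta)-j-1>\frac12\). Hence \(\exp(H-H^0)\in1+\mathfrak mB_\eta\). Multiplication by this series intertwines \(D_z\) and \(D_z^0\). It therefore gives a second frame of \(L_\eta\), congruent to the first modulo \(\mathfrak m\), which we call \emph{algebraic}.

Let \(X\) be the connection matrix in the algebraic frame. The relation \(D^0_t\) gives \(X\xi_S=\sum\gamma a_iv_i\xi_S=-\gamma t\xi_S\). The \(i\)-th summand is \(f_i\xi_S\) if \(i\notin S\), by \(D^0_{u_i}\). It is \(-a_iyXe_i\xi_S\) if \(i\in S\). Thus \(X=f-yXe\), that is,
\begin{equation}\label{eq:conn}
D^0_x=y\frac d{dy}+f(1+ye)^{-1}.
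\end{equation}

At \(x=0\) we have \(u_iv_i=0\), so the degree in \(v_i\) is a derivation. The corresponding operator \(D^0_{v_i}\) induces \(f_i\), and it satisfies \(\alpha D^0_{v_i}=pD^0_{v_i}\alpha\). Also \(\alpha(0)\) preserves constant terms. So in the algebraic frame
\begin{equation}\label{eq:frob0}
\alpha(0)=Up^\mu,\qquad U\text{ a polynomial in the }f_i\text{ with constant term }1 .
\end{equation}

\emph{The companion.} It follows that \(\alpha\) is an isomorphism, and that \(\cH\) is an overconvergent \(F\)-isocrystal on \(\Gm\). By \eqref{eq:conn}, \(\operatorname{im}f\) is a subconnection with constant quotient. It is stable under \(\alpha(0)\), hence under \(\alpha\) by horizontality. On the quotient, the iterate \(\alpha_q\) belonging to \(\F_q\) has the eigenvalues \(q^j\), \(0\le j\le k/2\), with multiplicities \(\nu_{k,j}\).

By Dwork's trace formula, the trace of \(\alpha_q\) on \(\cH\) at \(x\) is
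\[
(-1)^{k+1}\sum_{t,u_i\in\F_q^\times}\psi_q\Bigl(t+\sum_i(u_i+a_iv_i)\Bigr)=(-1)^{k-1}q\,\Sigma_k(xa)+1,
\]
and likewise over extensions of \(\F_q\). By \eqref{eq:trace}, \(\operatorname{im}f\) is thus a companion of \(\Delta_a^*\cW_k\), up to a duality depending on conventions.

So (F5) applies. Decomposing the span of the \(\xi_S\) under \(\fsl_2^s\) splits the connection \(\operatorname{im}f\) into summands of the same ranks as in \eqref{eq:dec}. The summands of \eqref{eq:dec} are irreducible under the monodromy Lie algebra, so a comparison of lengths shows that these are too. The unique summand \(\cM\) of largest rank corresponds to \(\cV_\bk\). It consists of the invariants of the permutations fixing \(a\), and is stable under \(\alpha\).

It now suffices to show that the monodromy Lie algebra of \(\cM\), again called \(\g\), is classical. Let \(\Lambda\) be the lattice of such invariants in \(\bigoplus\mathcal O\xi_S\), and put \(M=\Lambda\cap f(\Lambda[1/p])\). The degrees of \(M\) are \(1,\dots,k\), and its part of degree \(1\) has rank one.

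\subsection{Reduction of horizontal tensors}

\begin{lemma}\label{lem:const}
Let \(T\) be a functor built from tensor, symmetric and exterior powers. Let \(\tau\ne0\) be an overconvergent horizontal section of \(T(\cH)\) over \(\mathbb Q_q(\gamma)\), with \(\alpha\tau=c\,\varphi^*\tau\) for a constant \(c\). If \(\ord\eta\) is small enough, then \(\tau\in T(L_\eta)[1/p]\). Moreover, in the algebraic frame, the line of \(\tau\) has the same reduction as the line of the lowest-degree component of \(\tau(0)\).
\end{lemma}

\begin{proof}
Use the first frame. If \(\tau\) converges on a circle \(|x|=r<|\gamma|^{-1}\), the Frobenius equation shows that it converges on \(|x|=r^p\). Its norm grows by at most a fixed factor. Iterating outwards, \(\tau\) converges up to radius \(|\gamma|^{-p}\). Iterating inwards, it grows at most like a power of \(|\log r|\), so it contains no negative powers of \(x\). Write \(\tau=\sum\tau_{m,j}y^m\), with \(\tau_{m,j}\) of degree \(j\), and scale it so that \(\min\ord\tau_{m,j}=0\).

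In the algebraic frame, each term \(fe^ly^l\) of \eqref{eq:conn} raises \(m+j\) by one, and \(m+f\) is invertible for \(m>0\). So \(\tau(0)\ne0\). Let \(j_0\) be its lowest degree. Solving recursively, every component in that frame other than \((m,j)=(0,j_0)\) has \(m+j>j_0\). By \eqref{eq:frob0}, \(\ord c=j_0\).

In the first frame, \(\varphi^*y^m=\gamma^{-(p-1)m}y^{pm}\). Comparing coefficients of \(y^{pm}\) and using \eqref{eq:hodge}, we get
\[
\ord\tau_{m,j}\ge m+j-j_0 .
\]
In \(T(L_\eta)\) the component \((m,j)\) has valuation \(\ord\tau_{m,j}-(m+j)\ord\eta\). The numbers \(\ord\tau_{m,j}\) lie in \(\frac1{p-1}\mathbb Z\). So for small \(\ord\eta\) the minimum is attained only where \(\ord\tau_{m,j}=0\), hence only where \(m+j\le j_0\). The reductions in the two frames agree, so only the component \((0,j_0)\) survives.
\end{proof}

The algebra \(\g\) is a horizontal subbundle of \(\End\cM\), and \(\End\cM\otimes\det\cM=\cM\otimes\bigwedge^{d-1}\cM\). Over an algebraic closure, take the Pl\"ucker vectors of the simple ideals of \(\g\) and of the space \(\g+\text{scalars}\). Multiply them in the symmetric algebra of \(\bigwedge(\cM\otimes\bigwedge^{d-1}\cM)\). The product spans a horizontal line canonically attached to the connection, and therefore stable under Frobenius. This line has finite monodromy, since \(\g\) is semisimple. So some power of it is spanned by a section \(\tau\) as in Lemma~\ref{lem:const}.

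Fix a suitable \(\eta\). Let \(\mathbb E\) be the completion of the fraction field of \(\mathcal O[[\eta y]]\) for the Gauss valuation. The factorisation of \(\tau\) recovers \(\g\) and its simple ideals over \(\bar{\mathbb E}\). A formal fundamental solution carries \(\tau(0)\) to \(\tau\), so \(\tau(0)\) defines a conjugate Lie algebra \(\g(0)\). It is normalised by \(f\) and by \(\alpha_q(0)\).

By \eqref{eq:frob0}, \(\alpha_q(0)=U'q^\mu\) with \(U'\) of the same form as \(U\). This equals \(Cq^\mu C^{-1}\) for \(C=\prod_{j\ge0}U'(q^jf_1,\dots,q^jf_k)\). Hence \(\g^\circ=C^{-1}\g(0)C\) is normalised by \(\mu\) and \(f\), and it is the associated graded of \(\g(0)\). By irreducibility, \(\mu\) and \(f\) lie in \(\g^\circ+\text{scalars}\).

Write the representation as a tensor product over the simple ideals of \(\g^\circ\). Each factor is nontrivially graded, since the lowest degree of \(M\) has rank one. As \(f^{k-1}\ne0\) on \(M\), the component of \(f\) in each simple ideal is then nonzero, and it has degree one. Lemma~\ref{lem:const} and unique factorisation in the reduced symmetric algebra now give two facts.
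\begin{enumerate}[label=(R\arabic*)]
\item Some integral element \(\tilde\mu\) of \(\g_{\mathbb E}+\mathbb E\) reduces to \(\mu\).
\item On the reduction of each simple ideal of \(\g_{\bar{\mathbb E}}\), the operator \(\ad\mu\) has the eigenvalue \(1\).
\end{enumerate}

\subsection{The grading at infinity}
Bars denote reduction modulo \(\mathfrak m\). Let \(\Pi_\eps\) be the projectors onto the generalised eigenspaces of \(A=f(1+e)^{-1}\) on \(\bar\Lambda\). Note that \(A\bar\Lambda\subset\bar M\).

\begin{lemma}\label{lem:proj}
The nonzero eigenvalues of \(A\) are the numbers \(\eps=-c(w)^2\), and for them \(\Pi_\eps\mu\Pi_\eps=\frac{k+1}2\Pi_\eps\). On \(\Pi_0\bar M\), the operator \(\Pi_0\mu\Pi_0\) has its eigenvalues in \(\F_p\), and both \(2\) and \(3\) occur.
\end{lemma}

\begin{proof}
The operator \(B=e+f\) is the sum of the commuting operators \(B_i=a_ie_i+f_i\), and \(B_i^2=a_i\). So \(B\) is diagonalisable on \(\bar\Lambda\), with eigenvalues \(c(w)\ne0\). For an indeterminate \(\kappa\),
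\begin{equation}\label{eq:res}
(A+\kappa^2)^{-1}=\kappa^{-1}(1+e)\,\kappa^{-\mu}(B+\kappa)^{-1}\kappa^\mu .
\end{equation}
This identifies the nonzero eigenvalues. Let \(\pi\) be the projector of \(B\) for \(-c\). The residue at \(\kappa^2=c^2\) gives \(\Pi_{-c^2}=2(1+e)c^{-\mu}\pi c^\mu\).

The operator \(\mu'=\mu-k/2\) is a sum of terms, the \(i\)-th of which anticommutes with \(B_i\) and commutes with the other \(B_j\). Since \(2\sqrt{a_i}\ne0\), we have \(\pi\mu'\pi=0\). The identities \(2e=B-[\mu',B]\) and \([\mu',[\mu',B]]=B\) then give \(\pi\mu'e\pi=\frac c4\pi\). Therefore \(\pi\mu'(1+e/c)\pi=\frac14\pi\), which says that \(\Pi_{-c^2}\mu'\Pi_{-c^2}=\frac12\Pi_{-c^2}\).

Write \((\cdot)_r\) for the component of degree \(r\). The coefficient of \(\kappa^{-2}\) in \eqref{eq:res} is
\[
\Pi_0=(1+e)\sum_{r\ge1}(-1)^{r-1}(B^{-r})_r .
\]
So \(\Pi_0\) does not lower degrees, and its part of degree zero is the idempotent \(eC_1\), where \(C_r=(B^{-1})_r\). Consequently the eigenvalues of \(\Pi_0\mu\Pi_0\) on \(\Pi_0\bar M\) are the degrees in which \(eC_1\) is nonzero on \(\bar M\).

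Let \(h_j\) be the dimension of \(\bar\Lambda\) in degree \(j\), and \(r_j\) the rank of \(eC_1\) there. We have \(eC_1+fC_{-1}=1=C_1e+C_{-1}f\). Since \(XY\) and \(YX\) have the same nonzero eigenvalues, this gives
\[
r_j=h_j-h_{j-1}+r_{j-2}.
\]
For \(j\le3\le(k+1)/2\), the quotient \(\bar\Lambda/\bar M\) has dimension \(h_j-h_{j-1}\) in degree \(j\), and \(\Pi_0\) is the identity on it. So the rank of \(eC_1\) on \(\bar M\) is \(r_0=1\) in degree \(2\), and \(r_1=s-1>0\) in degree \(3\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
Let \(L\) be the lattice of \(\cM_{\mathbb E}\) induced by \(L_\eta\). As \(\eta y\) is a unit of \(\mathbb E\), we may use the algebraic frame \(y^{-\#S}\xi_S\). There \eqref{eq:conn} becomes
\[
\partial:=y^{-1}D_x^0=\frac d{dy}-\frac\mu y+A .
\]
Since \(|y|>1\), the first two terms have norm \(<1\), so \(\partial\) reduces to \(A\). Hensel's lemma gives \(L=\bigoplus L_\eps\), where \(L_\eps\) consists of the \(v\) with \((\partial-\tilde\eps)^jv\to0\), for a constant lift \(\tilde\eps\) of \(\eps\).

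By the Leibniz rule the \(L_\eps\) are submodules, and the induced grading of \(\End L\) is the one defined by its own connection. So the horizontal subspace \(\g_{\mathbb E}\) is graded. It is therefore normalised by the group \(\Gamma\) of automorphisms acting on \(L_\eps\) by \(\psi_q(\beta\eps)\), \(\beta\in\F_q\).

The average \(\mu_0\) of the \(\Gamma\)-conjugates of \(\tilde\mu\) lies in \(\g_{\mathbb E}+\mathbb E\). It is the block-diagonal part of \(\tilde\mu\), so it reduces to \(\sum\Pi_\eps\mu\Pi_\eps\). Define \(h\) to act as \(\psi(\bar\beta-\frac{k+1}2)\) on the generalised \(\beta\)-eigenspace of \(\mu_0\). Then \(h\) normalises \(\g_{\bar{\mathbb E}}\) and commutes with \(\Gamma\). By Lemma~\ref{lem:proj}, \(h\) is trivial on every \(L_\eps\) with \(\eps\ne0\), and \(h\ne1\).

Suppose that \(\Gamma\) centralised a simple ideal. On it we would have \(\ad\tilde\mu=\ad\mu_0\). The ideal acts faithfully on the summand of any \(\eps\ne0\), where all eigenvalues of \(\mu_0\) are congruent. So the reduction of \(\ad\tilde\mu\) on it would be nilpotent, contrary to (R2).

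By Lemma~\ref{lem:count}(ii), at least three nontrivial characters of \(\Gamma\) occur. Hence Lemma~\ref{lem:cross}(ii) applies.
\end{proof}

\section{The identity component in odd characteristic}

\begin{proof}[Proof of Theorem~B(i) for odd \(p\)]
Let \(k\ge3\). If \(k=3\) or \(s=1\), then \(\bk\ne-\bk\), so \(V\) is not self-dual under \(\g\). In the first case \(d\le5\), and in the second the monodromy at \(0\) has one Jordan block. So \(\g=\fsl(V)\) by (F6).

Let \(k\ge4\) and \(s\ge2\). Case (c) of Section~\ref{sec:exp} is Proposition~\ref{prop:wild}. In cases (a) and (b) we use Lemma~\ref{lem:cross}(i), with \(\Gamma\) the image of \(P\) and with the involution \(\delta\), respectively \(\delta^2\). By Lemma~\ref{lem:comp}(iii), we only need two exponents \(\eps\ne\pm\eps'\) in \(V^-\). All nonzero exponents occur in \(V^-\). So Lemma~\ref{lem:count}(ii) leaves only \(p=5\) with support \(\{b,-b\}\), where it suffices to find the exponent \(0\) in \(V^-\).

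If \(k\) is odd, then \(V^I\subset V^-\). Its dimension \((R-N(0))/2-J\) is positive, by Lemma~\ref{lem:count}(i) and \eqref{eq:RJ}.

If \(k\) is even, then by \eqref{eq:infty} we need a weight \(w\ne0\) with \(c(w)=0\). When the entries of \(\bk\) are odd, this follows from \(N(0)>0\). When they are even and one is \(\ge4\), the corresponding coordinate covers \(\F_5\), so the other may be chosen nonzero.

There remains the type \((2,2)\). Here \(\dim V^I=1\), and the trivial character occurs once in \(V/V^I\). So tame inertia has a single nontrivial Jordan block, of size two. Hence \(\g\) contains a nilpotent element of rank one, and (F6) applies.
\end{proof}

\section{The identity component in characteristic two}\label{sec:two}

Let \(p=2\) and \(k\ge3\).

\subsection{The local monodromy at infinity}
The image of \(P\) in \(\SL_2(\F_3)^s\) has index three in that of \(I\). A nontrivial character of it induces a representation of dimension three with Swan conductor at most \(\frac32\), hence equal to \(1\). So every such character has slope \(\frac13\). Thus \(I^{(1/3)}\) surjects onto the abelianisation of this \(2\)-group, and hence onto the group.

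The subgroup \(P^2\) generated by the squares of \(P\) acts on \(\Kl_b\) by a sign \(\epsilon_b\).

\begin{lemma}\label{lem:code}
If \(b_1,\dots,b_r\) are distinct and \(1\le r\le4\), then \(\prod\epsilon_{b_i}\ne1\).
\end{lemma}

\begin{proof}
The image of \(P\) in \((Q_8/\pm1)^r=\F_4^r\) is stable under tame inertia, so it is a linear code. Its coordinates are nonzero and pairwise non-proportional, because the \(\Sym^2\Kl_{b_i}\) are non-isomorphic on \(I\). The value of \(\prod\epsilon_{b_i}\) at \(g^2\) is \((-1)^{\mathrm{wt}(g)}\), where \(\mathrm{wt}\) is the Hamming weight.

If all weights were even, the code would be Hermitian self-orthogonal, so of dimension at most \(2\). Dimension \(1\) forces \(r=1\), which gives weight \(1\). In dimension \(2\) both weights \(r-1\) and \(r\) occur, since \(r<5\).
\end{proof}

The group \(I^{(1/3+)}\) acts on \(\rho\) by scalars. So either all slopes of \(\rho\) are \(\le\frac13\), or \(\rho\) has a single slope \(\sigma\in(\frac13,\frac12]\). In the second case put \(\sigma'=\sigma/(1-\sigma)\); then \(V=V^I\oplus\FT(\rho)\) and \(\dim V^I=\sigma R-J\).

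\begin{lemma}\label{lem:slope}
In the second case \(\sigma=(1+2^{-i})/3\), with \(i\) odd and \(2^i\mid R\). The characters of \(I^{(\sigma')}\) on \(\FT(\rho)\) form a single orbit of \(\bmu_M\), where \(M=(2^{i+1}-1)/3\).
\end{lemma}

\begin{proof}
For a totally wild representation \(U\) with slopes \(<1\) and Swan conductor \(\omega\), we claim that
\begin{equation}\label{eq:swan}
\Sw\End\FT(U)=\Sw\End U-\omega^2 .
\end{equation}
Let \(\mathcal U\) be the Katz--Gabber extension of \(U\) to \(\Gm\), which is tame at \(0\), extended by zero. Its Fourier transform \(\widehat{\mathcal U}\) is lisse on \(\Gm\) and tame at infinity. At \(0\) it has a stalk of dimension \(\omega\) and local monodromy \(\mathbf 1^\omega\oplus\FT(U)\). Parseval's identity \(\chi_c(\mathbb A^1,\mathcal U\otimes\mathcal U^\vee)=\chi_c(\mathbb A^1,\widehat{\mathcal U}\otimes\widehat{\mathcal U^\vee})\) therefore reads
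\[
-\Sw\End U=\omega^2-2\omega^2-\Sw\End\FT(U),
\]
as claimed.

The character of \(I^{(\sigma)}\) on \(\rho\) is fixed by \(I\). By (F4), \(\sigma=t/2^i\) with \(t\) odd, and \(2^i\mid R\) because \(\sigma R\) is an integer. The orbits of nontrivial characters of \(I^{(\sigma')}/I^{(\sigma'+)}\) have size \(M=2^i-t\).

Let \(U\) be any sum of constituents of \(\rho\). Let \(\kappa\) be the proportion of \(\End\FT(U)\) fixed by \(I^{(\sigma')}\). The slopes of \(\End U\) are \(\le\frac13\), so \eqref{eq:swan} gives \(\sigma(1-\sigma)(1-\kappa)\le\frac13-\sigma^2\). Equivalently,
\[
0<3t-2^i\le3\sigma\kappa M\le\tfrac32\kappa M .
\]
For irreducible \(U\) we have \(\kappa M=1\), whence \(3t=2^i+1\). If two constituents gave different orbits, a sum in which they occupy equal dimensions would have \(\kappa M=\frac12\). This contradicts the inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist} for \(p=2\)]
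The group \(I^{(1)}\) acts trivially on \(V\) unless \(i=1\). If \(i=1\), it has the trivial character with multiplicity \(R/2-J>0\), and one other character, with multiplicity \(R/2\). So the trivial character is always the unique one of least positive multiplicity. Hence \(\eps=0\).
\end{proof}

We now show, case by case, that \(\g\) is classical.

\subsection{Slopes at most \(1/3\)}
Here \(P\) acts on \(\rho\) through an elementary abelian group. By Lemma~\ref{lem:code}, the number of odd \(k_b\) is therefore \(0\) or at least \(5\). The wild constituents of \(\rho\) are self-dual, of dimension \(3\) and Swan conductor \(1\). By (F2) and (F4) their transforms are of the form \(\Kl_c|_I\); self-duality excludes a tame twist. Thus \(V=V^P\oplus\bigoplus_cV_c\), where \(V_c\) is a multiple of \(\Kl_c|_I\), and \(\dim V^P\ge R/3-J\).

If \(s=1\), then \(k\) is even. By (F6) we need only exclude that the connected group \(G\) is \(\SL_2\) acting on \(\Sym^{k-1}\). Since \(V^P\ne0\), the group \(P^2\) provides a non-scalar involution, which excludes this.

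Let \(s\ge2\). At least two \(c\) occur, because \(\End\rho\) contains two different \(\Sym^2\Kl_b\). If \(k\ge5\), then \(V^P\ne0\) by \eqref{eq:RJ}. Otherwise the type is \((2,2)\), so \(P\) has nine distinct nontrivial characters on \(\rho\), and three \(c\) occur. In both cases there are at least three blocks.

By Lemma~\ref{lem:code}, distinct pairs of blocks give distinct nontrivial characters of \(P^2\) on \(\End V\). So \(\g\) decomposes as in Lemma~\ref{lem:blocks}. The largest block-diagonal ideal embeds in \(\End V_c\) for two values of \(c\), and these two spaces share no nontrivial character of \(P\). The ideal is therefore zero, by Lemma~\ref{lem:comp}(iii). Hence \(\g\) is classical.

\subsection{The case \(i=1\)}
An element of \(I^{(1)}\) acts as \(1\) on \(V^+=V^I\ne0\) and as \(-1\) on \(V^-=\FT(\rho)\). The image \(\Gamma\) of \(I\) is finite, since its action is semisimple and quasi-unipotent. So Lemma~\ref{lem:cross}(i) applies, unless every \(g+g^{-1}\) is scalar on \(V^-\).

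In that event every element \(x\) of the algebra spanned by \(\Gamma\) on \(V^-\) is quadratic. Indeed, \(x+x^*\) and \(xx^*\) are scalars, where \(*\) extends inversion. As \(V^-\) is self-dual, it is then a multiple of a self-dual representation of dimension \(\le2\). Thus \(\rho=\rho_0^{\oplus r}\), with \(\dim\rho_0\in\{2,4\}\).

An element of order three has trace \(0\) or \(\pm1\) on each \(\Sym^{k_b}\), hence on \(\rho\). Its trace on \(\rho_0\) is an integer congruent to \(\dim\rho_0\) modulo \(3\), so is nonzero. Therefore \(r=1\) and \(R\le4\). This leaves only the type \((3)\), for which \(\g=\fso_3\).

\subsection{The case \(i\ge3\)}\label{sec:cubes}
Now \(G\) is connected. Let \(Z\subset G\) be the image of \(I^{(\sigma')}\), and put \(Q=2^{i+1}\). By Lemma~\ref{lem:slope}, the character group of \(Z\) may be identified with \(\F_Q\). The characters on \(V\) then lie in the set of cubes \(S=\bmu_M\cup\{0\}\). Some \(\delta\in I\) acts on \(\F_Q\) as a generator of \(\bmu_M\).

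\emph{The group \(Z\) centralises no nonzero ideal.} If \(V^Z=V^I\) is nonzero, such an ideal acts faithfully on it and is centralised by \(P\). This contradicts Lemma~\ref{lem:comp}(iii). If \(V^I=0\), then \(k\le4\) by \eqref{eq:RJ}, so \(i=3\) and the type is \((1,1,1)\) or \((1,1,1,1)\).

In the first case \(d=5\), so \(\g\) is simple and the claim is clear. In the second, \(V\) has five blocks of dimension two, and each diagonal block of \(\End V\) would contain a copy of the ideal. The ideal has Swan conductor at least \(1\), so \(\Sw\End V\ge80\cdot\frac35+5=53\). But \eqref{eq:swan} gives \(\Sw\End V\le\frac{256}3-36<50\).

If \(i=3\), the sums of two distinct elements of \(S\subset\F_{16}\) are all different, and Lemma~\ref{lem:blocks} applies. Assume from now on that \(Q\ge64\).

\emph{Sumsets.} Let \(\mathcal B,\mathcal B'\subset\F_Q\) each have \(\beta\) elements. Suppose that for each \(b\in\mathcal B\) we have \(b+b'\in S\) for all but at most one \(b'\in\mathcal B'\). The sum of a cubic character over all the \(b+b'\) has real part at least \(\beta(\beta-3)\). By Cauchy--Schwarz its absolute value is at most \(\beta\sqrt Q\). Hence
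\begin{equation}\label{eq:sumset}
\beta\le\sqrt Q+3<M/2+2 .
\end{equation}

\emph{Simplicity.} Let \(\tilde Z\) be the preimage of \(Z\) in the simply connected cover \(\tilde G\). Since \(M\nmid\sqrt Q+1\), the irreducible \(\F_2[\delta]\)-module \(Z\) is not self-dual. So the commutator pairing of \(\tilde Z\) is trivial, and \([\delta,\tilde Z]\) is a \(\delta\)-stable lift of \(Z\). Any representation of \(\tilde G\) on which this lift acts nontrivially thus has a whole coset of \(\bmu_M\) among its characters.

If \(\g\) were not simple, \(V\) would be a tensor product of two such representations, contrary to \eqref{eq:sumset}. So \(\g\) is simple.

\emph{Types \(A\) to \(D\).} Let \(W\) be the standard representation of \(\tilde G\). If \(\tilde G\) is a spin group and \(V\) does not factor through \(\SO(W)\), then each \(z\ne1\) in \(Z\) is conjugate to \(-z\) and has trace zero on \(V\). All characters of \(Z\) would then occur, which is false. So \(V\) is a representation of \(\SL(W)\), \(\SO(W)\) or \(\Sp(W)\).

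Decompose \(W\) into \(N\ge M\) lines, orthogonal lines or orthogonal symplectic planes, on which \(Z\) acts by characters \(b_1,\dots,b_N\). Then \(Z\) lies in the group of sign changes of determinant one. The characters of that group are indexed by subsets \(T\subset\{1,\dots,N\}\), up to complement in the first two cases. By permutation symmetry, whether \(T\) occurs in \(V\) depends only on \(\#T\).

Suppose that a size \(j\) with \(2\le j\le N-2\) occurs. Then every sum of \(j\) of the \(b_l\) lies in \(S\). Choose \(M\) indices whose characters form a coset of \(\bmu_M\), and choose \(T\) containing between \(2\) and \(M-2\) of them. Among these indices, vary either two chosen ones or two omitted ones. This gives an element \(t\) and a set \(\mathcal B\) with \(\#\mathcal B\ge M/2+2\), such that \(t+b+b'\in S\) for all \(b\ne b'\) in \(\mathcal B\). That contradicts \eqref{eq:sumset}.

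The algebra \(\g\) is generated by elements which change \(T\) by a set of size two. By irreducibility, therefore, only the size \(1\) occurs, or only the size \(N-1\). Lemma~\ref{lem:blocks} applies to the resulting \(N\) blocks of \(V\).

\emph{Exceptional types.} We show that these do not occur. Put \(D=\dim\g\) and \(n_0=\dim\g^Z\). Then \(D-n_0\) is a positive multiple of \(M\), which excludes \(G_2\) and \(Q>256\). By Cartan's classification, the traces on \(\g\) of inner involutions are as follows.
\[
\begin{array}{c|cccc}
&F_4&E_6&E_7&E_8\\\hline
D&52&78&133&248\\
\text{traces}&20,\,-4&14,\,-2&25,\,5,\,-7&24,\,-8
\end{array}
\]
If \(Q=256\), averaging over \(Z\) gives \(n_0<26\). But \(n_0\equiv D\pmod{85}\) gives \(n_0\ge48\).

If \(Q=64\), then \(S\) is a union of three \(\F_8\)-lines. Suppose that all characters of \(\g\) lie in \(S\), so that \(D=n_0+21n_1\). Then elements of \(Z\) have the traces \(t_1=n_0+5n_1\) and \(t_2=n_0-3n_1\). So \(D=3t_1-2t_2\), which the table excludes.

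Hence some character \(\xi\notin S\) occurs in \(\g\). Choose a Hermitian form on \(V\) invariant under a maximal compact subgroup containing \(Z\). The \(\xi\)-eigenspace contains a Hermitian element \(X\ne0\). The set \(S\cap(S+\xi)\) consists of six nonzero elements, so \(X\) has rank at most \(6d/21<d/3\).

On the other hand, \(\g\) has no primitive quartic invariant. So \(\Tr Y^4=\kappa(\Tr Y^2)^2\) on \(V\) for all \(Y\in\g\), with a constant \(\kappa\). Let \((Y_j)\) be an orthonormal Hermitian basis of \(\g\), so that \(\sum Y_j^2=D/d\). Gaussian averaging gives
\[
\kappa D(D+2)=\sum_{j,l}\bigl(2\Tr(Y_j^2Y_l^2)+\Tr(Y_jY_lY_jY_l)\bigr)\le3D^2/d .
\]
By Cauchy--Schwarz, \(X\) has rank at least \(1/\kappa>d/3\). This contradiction completes the proof of Theorem~B(i).\qed

\section{The full groups and equidistribution}

\begin{proof}[Proof of Theorem~B(ii)]
The Lie algebra \(\g_a\) of \(G_a\) is semisimple and surjects onto each \(\g_\bk=\operatorname{Lie}G_\bk^0\). By Goursat's lemma, it suffices to show that \(\bk'=\pm\bk\) whenever \(\g_\bk\) and \(\g_{\bk'}\) share a simple factor of \(\g_a\). Note that \(k\equiv k'\pmod2\).

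By Theorem~B(i), \(V_{\bk'}\) is then isomorphic to \(V_\bk\) or to its dual as a \(\g_a\)-module, except possibly when \(\fso_4\) or \(\fso_8\) is involved. In those cases \(p=2\), and \(R\in\{6,10\}\) by \eqref{eq:RJ}. So exactly one \(k_b\) is odd, and \(i=1\) by Lemmas~\ref{lem:code} and~\ref{lem:slope}. An element of \(I^{(1)}\) then has determinant \((-1)^{R/2}=-1\). It exchanges the two ideals of \(\fso_4\), or the two half-spin representations of \(\fso_8\). Since \(G_a\) acts on \(V_{\bk'}\), the same conclusion holds in these cases.

By Lemma~\ref{lem:comp}(ii), \(\cV_{\bk'}\cong\cV_{\pm\bk}\otimes\cL(\eps)\). For \(k\ge3\), Proposition~\ref{prop:twist} finishes the proof. If \(k=2\) and \(\bk'\ne\bk\), the parity condition in \eqref{eq:dec} forces both to have type \((2)\), with supports \(\{b\}\) and \(\{b'\}\). For odd \(p\), the two exponents of \(\cV_\bk\) differ by \(\pm4b\), so \(b'=\pm b\). For \(p=2\) the slopes are \(\frac12\), so \(\eps=0\) and \(b'=b\).
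\end{proof}

\begin{proof}[Proof of Theorem~A and Corollary~C]
For distinct \(a_i\), the sum \eqref{eq:dec} has one term, and Theorem~B gives \(G_a^0\). By Lemma~\ref{lem:comp}(i), the determinant is some \(\cL(\eps)\). For odd \(p\), \eqref{eq:infty} gives \(\eps=-2^{n-1}\sum a_i\). For \(p=2\), an element of \(I^{(1)}\) acts trivially or as \(-1\) on a subspace of even dimension \(2^{n-1}\), so \(\eps=0\); here we use that Lemma~\ref{lem:slope} and its proof also hold for \(k=2\). If \(\bk=-\bk\), the whole group \(G_a\) preserves the bilinear form. This determines \(G_a\) in every case.

If \(n\ge3\) and a coordinate is repeated, then \eqref{eq:dec} has at least two terms, so \(G_a\) is reducible. Corollary~C follows.
\end{proof}

\begin{proof}[Proof of Corollary~D]
The arithmetic group is the Zariski closure of the group generated by \(G_a\) and a Frobenius element \(\Phi\) at \(x=0\). By (F1), the twisted \(\Phi\) has positive eigenvalues and determinant \(1\). So \(\Phi\in G_a\) if \(G_a\supset\SL_{r(n)}\).

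Otherwise \(\Phi\) normalises \(G_a\), so it is a similitude of the invariant form. Its multiplier is a product of two eigenvalues, hence positive, and its \(r(n)\)-th power is \(1\). Again \(\Phi\in G_a\).

The sheaf attached to \(\Xi\) is pure of weight \(0\), tame at \(0\), of slopes \(\le1\) at infinity, and without geometric coinvariants. Its only compactly supported cohomology is therefore \(H^1_c\), of dimension at most \(\dim\Xi\). Deligne's bound gives the estimate.
\end{proof}

\end{document}
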